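# A short proof of the Dragan–Kaftal theorem on sums of equivalent positive operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragan and Kaftal gave sufficient conditions for a positive element of a σ-finite infinite factor to be a sum of copies of prescribed positive elements. We prove their theorem directly, for types I, II and III at once, using only the spectral theorem, polar decomposition and comparison of projections. We reserve room for all the summands in advance and then insert them one at a time, each by a single 2×2 rotation. Neither the Kaftal–Ng–Zhang theorem on sums of projections nor any pinching theorem is needed.

## 1. The theorem and earlier proofs

Throughout, $\mathcal M$ is a σ-finite infinite factor, all operators belong to $\mathcal M$, and operator series converge strongly. For positive $B,C$, we write $B\sim C$ if $B=X^*X$ and $C=XX^*$ for some $X$, and we call $C$ a *copy* of $B$. The symbols $\cong$ and $\precsim$ denote unitary equivalence and subequivalence of projections. The kernel projection of $T$ is $N_T$, and its spectral projections are $\chi_\Delta(T)$.

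If $\mathcal M$ is semifinite, $\tau$ is a faithful normal semifinite trace. In type III we put $\tau(T)=\infty$ for every nonzero $T\ge0$. For $T\geq 0$, let $\sigma_e(T)$ be the set of $\lambda$ such that $\chi_O(T)$ is infinite for every open neighbourhood $O$ of $\lambda$, and let $\|T\|_e=\max\sigma_e(T)$.

In the semifinite case these are the usual essential spectrum and essential norm. In type III they are $\sigma(T)$ and $\|T\|$, and $\tau((T-\alpha)_+)=\infty$ means $\|T\|>\alpha$. In every type, $\|T\|_e>\alpha$ implies $\tau((T-\alpha)_+)=\infty$.

With these conventions, the main theorem of Dragan and Kaftal [DK, Theorem 3.4] reads as follows. They take $\alpha=\sup_j\|B_j\|$; we allow any upper bound.

**Theorem 1.** *Let $A\ge0$ and $0\le B_j\le\alpha$ for $j\ge1$. Assume one of the following.*

*(i) $\tau((A-\alpha)_+)=\infty$, and there are $\beta>0$ and a projection $P\ne0$ such that $P\precsim\chi_{(\beta,\infty)}(B_j)$ for infinitely many $j$.*

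*(ii) $\|A\|_e\ge\alpha$, $\chi_{\{\alpha\}}(B_j)=0$ for all $j$, and there are $0<\beta<\gamma<\alpha$ and a projection $P\neq0$ such that $P\precsim\chi_{(\beta,\gamma]}(B_j)$ for infinitely many $j$.*

*Then $A=\sum_jC_j$, where $C_j\sim B_j$ and $N_{C_j}$ is infinite for every $j$.*

### Earlier work

Kaftal, Ng and Zhang [KNZ] proved that $\tau((A-1)_+)=\infty$ makes $A$ a sum of projections. They characterized such sums in types I and III, and Cao, Fang and Yao [CFY] completed the characterization in type II. Bourin and Lee [BL] obtained the decomposition in (i) for a constant sequence in $B(H)$, using [KNZ] and Bourin's pinching theorem [B]. They treated unitary equivalence in [LB].

To my knowledge, the only previous proof of Theorem 1 in full is that of [DK]. It starts from [KNZ] and passes through eight intermediate results. Its stages are:

1. Upgrade sums of projections to sums of equivalent projections.
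2. Treat sequences $B_j$ that have a common scalar direct summand.
3. Approximate general sequences by these, using a compactness argument on their spectra.
4. Remove the approximation error by a further infinite iteration.

### What is new

The contribution is the proof of (i) in Section 2. It replaces these four stages, and the theorem of [KNZ] on which they rest, by two short lemmas and one induction. The result of [KNZ] for $\tau((A-1)_+)=\infty$ becomes a special case. The induction maintains only one operator inequality, so we never have to track the spectrum of a remainder or keep it orthogonal to anything.

Part (ii) follows from (i) by the spectral splitting used in [DK], which we prove in Section 3. Section 4 is not needed for Theorem 1. It shows that the same induction gives the unitary version [DK, Theorem 4.3]. It also shows that in types I and III the condition involving $\beta$ and $P$ in (i) can be weakened to $\sum_j\|B_j\|=\infty$.

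Several ingredients have precedents. Rotations in 2×2 matrices are basic to [KNZ]. Capturing a definite part of a test vector by averaging is the idea of Bourin's proof in [B]. Distributing a divergent series among test vectors is a device of Müller and Tomilov [MT]. Lemma 2 is a variant of [DK, Lemma 2.3], with a different proof.

### Standard facts

We use the following. For the first three, see [T].

- $\mathcal M$ has a faithful normal state $\omega$, which we fix.
- For projections, $E\precsim F$ if and only if $\tau(E)\le\tau(F)$. Also, $E$ is infinite if and only if $\tau(E)=\infty$, if and only if $E\sim1$. Hence an infinite projection is the sum of a sequence of orthogonal copies of any given nonzero projection.
- For any $X$ and any projection $E$, the range projection of $XE$ is $\precsim E$.
- A divergent series of nonnegative numbers can be partitioned into infinitely many divergent subseries. (Cut it into finite blocks of sum at least $1$, and give each subseries infinitely many blocks.)

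## 2. Proof of Theorem 1(i)

The first lemma reserves room under $A$. Each summand receives an infinite projection $F_j$ and some slack $\delta_jP_j$.

**Lemma 2.** *Let $A\geq0$ satisfy $\tau((A-1)_+)=\infty$. Let $P\ne0$ be a projection, finite if $\mathcal M$ is semifinite, and let $J_1,J_2,\dots$ be disjoint infinite subsets of $\mathbb N$. Then there are projections $P_j\le F_j$, with $P_j\sim P$ and $F_j$ infinite, and numbers $0<\delta_j\le1$, such that*

$$\sum_j(F_j+\delta_jP_j)\le A,\qquad \sum_{j\in J_m}\delta_j=\infty\quad\text{for every }m.$$

*Proof.* Put $e_0=\chi_{(2,\infty)}(A)$ and $e_k=\chi_{(1+2^{-k},\,1+2^{1-k}]}(A)$ for $k\ge1$. Then

$$\sum_k(1+2^{-k})e_k\le A,\qquad (A-1)_+\le2\|A\|\sum_k2^{-k}e_k,$$

so $\sum_k2^{-k}\tau(e_k)=\infty$.

Choose $n_k$ orthogonal copies of $P$ under $e_k$, where $n_k=\infty$ if $e_k$ is infinite and $n_k=\lfloor\tau(e_k)/\tau(P)\rfloor$ otherwise. Give each of them the weight $2^{-k}$. The total weight $\sum_k2^{-k}n_k$ is infinite. This is clear if some $e_k$ is infinite. Otherwise $\mathcal M$ is semifinite, $\tau(P)<\infty$, and rounding down loses at most $\sum_k2^{-k}=2$.

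Partition the copies into subfamilies of infinite total weight. Label one subfamily by each set $J_m\times\{1\}$, and one more by the rest of $\mathbb N\times\mathbb N$. Thus the copies are $P_{jl}$, with weights $\delta_{jl}$, and $\sum_{j\in J_m}\delta_{j1}=\infty$ for all $m$. Since $\sum_{j,l}(1+\delta_{jl})P_{jl}\le A$, we can take $P_j=P_{j1}$, $\delta_j=\delta_{j1}$ and $F_j=\sum_lP_{jl}$. ∎

The second lemma uses slack $\delta$ to position one summand so that it captures a proportion of order $\delta$ of all that is available.

**Lemma 3.** *Let $P\le F$ be projections with $F$ infinite, and let $S\ge F+\delta P$, where $0<\delta\le1$. Let $0\le B\le1$ and $\beta\in[0,1]$ satisfy $P\precsim\chi_{[\beta,1]}(B)$. Let $E\precsim P$ be a projection, and put $\varphi(T)=\omega(ETE)$. Then there is $C\sim B$, with $N_C$ infinite, such that*

$$C\le S,\qquad \varphi(C)\ge\frac{\beta\delta}{6\|S\|}\,\varphi(S).$$

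*Proof.* **Step 1: rotate $F$.** Let $G$ be the range projection of $(1-F)S^{1/2}E$. Then $G\perp F$, $G\precsim P$, and

$$(F+G)S^{1/2}E=S^{1/2}E.\tag{1}$$

Choose a partial isometry $V$ with $VV^*=G$ and $V^*V=P_0\le P$, and put

$$W_\pm=F-P_0+\frac{P_0\pm\sqrt\delta\,V}{\sqrt{1+\delta}}.$$

Since $FV=0$, direct multiplication gives

$$W_\pm^*W_\pm=F,\qquad W_\pm^*(F+\delta P_0)W_\pm=F,\tag{2}$$

$$\frac{W_+W_+^*+W_-W_-^*}{2}=F-P_0+\frac{P_0+\delta G}{1+\delta}\ \ge\ \frac\delta2\,(F+G).\tag{3}$$

By (1), $\varphi(S^{1/2}(F+G)S^{1/2})=\varphi(S)$. So by (3), for at least one choice of sign, $X=S^{1/2}W_\pm$ satisfies $\varphi(XX^*)\ge\frac\delta2\varphi(S)$.

By (2) and $S\ge F+\delta P_0$, we have $XX^*\le S$ and $F\le X^*X\le\|S\|F$. Conjugate the latter inequalities by the partial isometry in the polar decomposition of $X$. This gives a projection $Q\sim F$ with $Q\le XX^*\le\|S\|Q$. Hence

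$$Q\le S,\qquad\varphi(Q)\ge\frac{\delta}{2\|S\|}\,\varphi(S).\tag{4}$$

**Step 2: put $B$ under $Q$.** Write $Q=Q_1+Q_2+Q_3$ as a sum of infinite projections, numbered so that $\varphi(Q_1)\ge\varphi(Q)/3$. Let $E'\le Q_1$ be the range projection of $Q_1E$. Then $E'E=Q_1E$, so $\varphi(E')=\varphi(Q_1)$.

Since $E'\precsim P$, there is a projection $L\le\chi_{[\beta,1]}(B)$ with $L\sim E'$. Since $1-L\precsim Q_2$, there is an isometry $Y$ with $YLY^*=E'$ and $Y(1-L)Y^*\le Q_2$. Put $C=YBY^*\sim B$. From $\beta L\le B\le1$ we get

$$\beta E'\le C\le Q_1+Q_2\le Q.$$

Thus $N_C\ge Q_3$ and $\varphi(C)\ge\beta\varphi(Q)/3$. Now apply (4). ∎

**Proof of Theorem 1(i).** Scale so that $\alpha=1$. If $\mathcal M$ is semifinite, shrink $P$ to a nonzero finite projection. Write $1=\sum_mE_m$ with projections $E_m\sim P$, and put $\varphi_m(T)=\omega(E_mTE_m)$.

Partition $\{j:P\precsim\chi_{(\beta,\infty)}(B_j)\}$ into infinite sets $J_1,J_2,\dots$. Apply Lemma 2 and put $D_j=F_j+\delta_jP_j$, so that $\sum_jD_j\le A$.

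We replace the $D_j$ by copies $C_j$ of $B_j$, one at a time. Once $C_1,\dots,C_{n-1}$ have been chosen, let

$$S_n=A-\sum_{j<n}C_j-\sum_{j>n}D_j.$$

The induction hypothesis is $S_n\ge D_n$, which holds for $n=1$.

Apply Lemma 3 to $S_n\ge F_n+\delta_nP_n$ and $B_n$. If $n\in J_m$, use $E=E_m$ and the given $\beta$. If $n$ lies in no $J_m$, use $0$ for both. Since $\|S_n\|\le\|A\|$, we obtain $C_n\sim B_n$, with $N_{C_n}$ infinite, such that

$$C_n\le S_n,\qquad\varphi_m(C_n)\ge\frac{\beta\delta_n}{6\|A\|}\,\varphi_m(S_n)\quad\text{if }n\in J_m.\tag{5}$$

Then $S_{n+1}=S_n-C_n+D_{n+1}\ge D_{n+1}$, so the induction continues.

The partial sums of $\sum_jC_j$ are bounded by $A$, and the tails of $\sum_jD_j$ tend strongly to $0$. Hence the bounded sequence $S_n$ converges strongly to $R=A-\sum_jC_j\ge0$. For each $m$, (5) gives

$$\frac{\beta}{6\|A\|}\sum_{n\in J_m}\delta_n\varphi_m(S_n)\le\sum_n\varphi_m(C_n)\le\varphi_m(A)<\infty.$$

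But $\sum_{n\in J_m}\delta_n=\infty$ and $\varphi_m(S_n)\to\varphi_m(R)$. Therefore $\varphi_m(R)=0$. As $\omega$ is faithful, $R^{1/2}E_m=0$ for all $m$, and so $R=0$. ∎

## 3. Proof of Theorem 1(ii)

**Lemma 4.** *Let $T\ge0$, let $\lambda\in\sigma_e(T)$, and let $\Delta\subseteq\mathbb R$ be a Borel neighbourhood of $\lambda$. Then $\chi_\Delta(T)=\sum_{k\ge1}G_k$, where the $G_k$ are infinite projections commuting with $T$, and $\lambda\in\sigma_e(TG_k)$ in the factor $G_k\mathcal MG_k$.*

*Proof.* We first find a sequence of orthogonal projections $q_n\le\chi_\Delta(T)$ with $\tau(q_n)\ge1$. If $\chi_{\{\lambda\}}(T)$ is infinite, split it into infinite projections $q_n$. Otherwise $\chi_{(0,r]}(|T-\lambda|)$ is infinite for every $r>0$. By normality of $\tau$ we can then take $q_n=\chi_{(r_{n+1},r_n]}(|T-\lambda|)$ for suitable $r_n\downarrow0$.

In both cases the $q_n$ commute with $T$, and for each open neighbourhood $O$ of $\lambda$ all but finitely many lie under $\chi_O(T)$. Partition them into infinitely many infinite families, and let $G_k$ be the sum of the $k$th family. Finally add $\chi_\Delta(T)-\sum_nq_n$ to $G_1$. ∎

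**Proof of Theorem 1(ii).** Choose $\gamma=t_0<t_1<\cdots$ with $t_k\to\alpha$. Partition $\mathbb N$ into sets $I_1,I_2,\dots$, each containing infinitely many $j$ with $P\precsim\chi_{(\beta,\gamma]}(B_j)$. For $k\ge1$ put

$$B_{jk}=B_j\chi_{(t_{k-1},t_k]}(B_j)+\mathbf 1_{I_k}(j)\,B_j\chi_{[0,\gamma]}(B_j).$$

Since $\chi_{\{\alpha\}}(B_j)=0$, we have the orthogonal sum $B_j=\sum_kB_{jk}$. For fixed $k$, all the $B_{jk}$ are at most $t_k$, and $P\precsim\chi_{(\beta,\infty)}(B_{jk})$ for infinitely many $j$.

Lemma 4, with $T=A$, $\lambda=\|A\|_e$ and $\Delta=\mathbb R$, gives $1=\sum_kG_k$ with $\|AG_k\|_e\ge\alpha>t_k$. As $G_k\sim1$, the factor $G_k\mathcal MG_k$ contains copies of $P$ and of all the $B_{jk}$. Apply part (i) in this factor, with $t_k$ in place of $\alpha$. We get $AG_k=\sum_jC_{jk}$, where $C_{jk}\sim B_{jk}$ and $G_kN_{C_{jk}}$ is infinite.

Put $C_j=\sum_kC_{jk}$. Then $A=\sum_jC_j$, and $C_j\sim B_j$ because equivalence is preserved by orthogonal sums. Finally, $N_{C_j}\ge G_1N_{C_{j1}}$ is infinite. ∎

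This completes the proof of Theorem 1.

## 4. Two further uses of the induction

### Unitary equivalence

**Theorem 5** ([DK, Theorem 4.3]). *In Theorem 1, assume either (ii), or (i) with $\|A\|_e>\alpha$. Assume also that $N_A\precsim N_{B_j}$ and $0\in\sigma_e(B_j)$ for all $j$. Then $A=\sum_jC_j$ with $C_j\cong B_j$.*

As in [LB] and [DK], we first treat invertible $A$ by setting aside a small multiple of the identity, and then reduce to that case. Note that equivalent positive operators with infinite kernel projections are unitarily equivalent, because the implementing partial isometry extends to a unitary.

*Proof.* **Step 1: $A$ is invertible, and (i) holds with $\|A\|_e>\alpha$.** Scale so that $\alpha=1$. Choose $0<\varepsilon<\beta$ with $A\ge\varepsilon$ and $\|A\|_e>1+\varepsilon$, and put $\varepsilon_j=2^{-j}\varepsilon$. Repeat the proof of Theorem 1(i), applying Lemma 2 to $A-\varepsilon$ and taking $D_j=F_j+\delta_jP_j+\varepsilon_j1$. We still have $\sum_jD_j\le A$.

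At step $n$, apply Lemma 3 to $S_n-\varepsilon_n$ and $B_n'=B_n\chi_{(\varepsilon_n,1]}(B_n)$. This gives $C_n'\sim B_n'$ with $C_n'\le S_n-\varepsilon_n$. Both $B_n'$ and $C_n'$ have infinite kernel projections, so $C_n'=UB_n'U^*$ for a unitary $U$. Put $C_n=UB_nU^*$. Then

$$C_n'\le C_n\le C_n'+\varepsilon_n\le S_n.$$

Thus (5) holds with $\varphi_m(S_n-\varepsilon_n)$ in place of $\varphi_m(S_n)$. This has the same limit $\varphi_m(R)$, so again $R=0$.

**Step 2: the general case.** If $N_A$ is infinite, then so is every $N_{B_j}$, and Theorem 1 suffices. If $N_A$ is finite, conjugate each $B_j$ by a unitary so that $N_A\le N_{B_j}$, and pass to $(1-N_A)\mathcal M(1-N_A)$. The hypotheses are preserved, so we may assume $N_A=0$.

We may also assume (ii). Indeed, (i) with $\|A\|_e>\alpha$ implies (ii) with $(\alpha,\|A\|_e)$ in place of $(\gamma,\alpha)$. Choose $t_k$ and $I_k$ as in Section 3.

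Apply Lemma 4 to $A$, with $\lambda=\|A\|_e$ and $\Delta=(\lambda/2,\infty)$, and enlarge $G_k$ by adding $\chi_{(\lambda/(k+2),\,\lambda/(k+1)]}(A)$. Now $\sum_kG_k=1$, and $AG_k$ is invertible in $G_k\mathcal MG_k$, with essential norm greater than $t_k$.

Next apply Lemma 4 to each $B_j$ at the point $0$, with $\Delta=[-\beta,\beta]$, obtaining $\chi_{[0,\beta]}(B_j)=\sum_kL_{jk}$. For fixed $j$, the projections

$$H_{jk}=L_{jk}+\chi_{(t_{k-1},t_k]}(B_j)+\mathbf 1_{I_k}(j)\,\chi_{(\beta,\gamma]}(B_j)\qquad(k\ge1)$$

are infinite, commute with $B_j$, and sum to $1$. After conjugating $B_j$ by a unitary, we may therefore assume that $H_{jk}=G_k$ for all $k$.

Step 1 now applies in $G_k\mathcal MG_k$ to $AG_k$ and $(B_jG_k)_j$, with $t_k$ in place of $\alpha$. It gives unitaries $U_{jk}$ of this factor with $AG_k=\sum_jU_{jk}B_jU_{jk}^*$. Then $U_j=\sum_kU_{jk}$ is unitary, and $A=\sum_jU_jB_jU_j^*$. ∎

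### Summands whose norms tend to zero

**Proposition 6.** *Let $\mathcal M$ be of type I or III. Suppose that $A\ge0$, $\tau((A-1)_+)=\infty$, $0\le B_j\le1$ and $\sum_j\|B_j\|=\infty$. Then the conclusion of Theorem 1 holds.*

*Proof.* Let $P$ be a minimal projection in type I, and let $P=1$ in type III. Then $P$ is subequivalent to every nonzero projection. So Theorem 1(i) applies unless $\|B_j\|\to0$.

In that case choose $N$ with $\|B_j\|\le\frac12$ for $j>N$. Write $\chi_{(1,\infty)}(A)=\sum_{j\ge1}F_j$ with each $F_j$ an infinite projection, and choose copies $P_j\le F_j$ of $P$. For $j\le N$, take any copy $C_j\le F_j$ of $B_j$. It remains to decompose

$$A'=2\Big(A-\sum_{j\le N}C_j\Big)\ \ge\ \sum_{j>N}(F_j+P_j)$$

into copies of the contractions $2B_j$, $j>N$.

Partition $\{j>N\}$ into sets $J_m$ with $\sum_{j\in J_m}\|B_j\|=\infty$. Run the induction of Section 2 with $\delta_j=1$, using $\beta=\|B_n\|$ at step $n$. It gives $\sum_{n\in J_m}\|B_n\|\,\varphi_m(S_n)<\infty$ for every $m$, so the remainder vanishes as before. ∎

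Any decomposition forces $\|A\|\le\sum_j\|B_j\|$. Hence, in types I and III, a sequence of positive contractions decomposes *every* $A\geq 0$ with $\tau((A-1)_+)=\infty$ if and only if $\sum_j\|B_j\|=\infty$. For rank-one summands in $B(H)$, compare Kaftal and Larson [KL].
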